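\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\pmone}{\{-1,+1\}}
\newcommand{\dL}{\delta_{\mathcal L}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cor}{cor}

\title{\bfseries Fourier Dimension and Instance-Optimal Testing\\ of Linear Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many queries are needed to test whether an unknown function equals a given function $g:\F^n\to\pmone$ up to an invertible linear change of variables? The known answers are in terms of the spectral norm $m$ of $g$, and for an individual $g$ they leave an exponential gap. We show that the governing parameter is the approximate Fourier dimension $d$ of $g$. For \emph{every} $g$, $O(d^2)$ non-adaptive queries suffice, even for tolerant testing, and $\Omega(d+d^2/\log 2m)$ adaptive queries are necessary. (The distance parameter is constant here, and the accuracies defining $d$ in the two bounds differ by a factor of three.) This determines the query complexity of every function up to a square, and also up to a factor logarithmic in its spectral norm.

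The lower bound $d^2$ persists, up to polylogarithmic factors, for many functions of exponentially large spectral norm: all polynomials of polylogarithmic degree, all functions in $\mathsf{AC}^0[\oplus]$, all symmetric functions, all halfspaces, and almost all Boolean functions.
\end{abstract}

\section{Introduction}

Two Boolean functions $f,g:\F^n\to\pmone$ are \emph{linearly isomorphic} if $f=g\circ A$ for some $A\in \mathrm{GL}_n(\F)$. Algebraic degree, distance to a Reed--Muller code and the multiset of Fourier coefficients are all unchanged by such a substitution, so this is a standard notion of equivalence in coding theory and cryptography. We study the number of queries to $f$ needed to recognise it approximately when $g$ is known.

Write $\delta(f,g)$ for the fraction of points at which $f$ and $g$ disagree, and put $\dL(f,g)=\min_{A\in\mathrm{GL}_n(\F)}\delta(f\circ A,g)$.

\begin{definition}
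Let $\epsilon\ge0$ and $0<\omega\le1$. An \emph{$(\epsilon,\omega)$-tester for $g$} is a randomized algorithm with query access to $f$ that accepts with probability at least $2/3$ if $\dL(f,g)\le\epsilon$, and rejects with probability at least $2/3$ if $\dL(f,g)\ge\epsilon+\omega$. It may depend on $g$ in any way.
\end{definition}

Each $g$ thus defines its own testing problem. Our aim is to read off the complexity of that problem from $g$.

\subsection{Related Works}

Wimmer and Yoshida~\cite{WY} characterized the functions that have constant-query testers. If $g$ is close to having spectral norm $m$, then $\mathrm{poly}(m)$ queries suffice; if it is far from that, then $\Omega(\log m)$ are needed. Datta, Ghosh, Kayal, Paraashar and Roy~\cite{DGKPR}, whose paper is our starting point, lowered the upper bound from $\widetilde O((m/\omega)^{24})$ to $\widetilde O((m/\omega)^4)$. They also showed that one particular function of spectral norm $m$, the address function, needs $\Omega(m^2)$ queries. Earlier, Grigorescu, Wimmer and Xie~\cite{GWX} proved a tight $\Omega(n^2)$ bound for the inner product and the other Maiorana--McFarland bent functions. Both lower bounds are reductions from communication complexity that rely on the algebraic form of the chosen functions.

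The inner product has spectral norm $m=2^{n/2}$, and hence complexity $\Theta(\log^2m)$. Comparing it with the address function shows that the exponential gap in~\cite{WY} cannot be closed by any bound in terms of the spectral norm alone.

A related problem is to test whether $f$ depends on only $d$ parities, with no target function given. This takes $\Omega(2^{d/2})$ queries~\cite{GOSSW}, and Chen~\cite{Chen} recently gave a nearly matching tester. For isomorphism under permutations of the variables, see~\cite{ABCGM}.

\subsection{Our Contribution}

The \emph{Fourier dimension} $\dim h$ is the dimension of the span of the Fourier support of $h$. Equivalently, it is the least number of parities that determine $h$. The \emph{approximate Fourier dimension} of $g$ is
\[
d_\omega(g)=\min\{\dim h\;:\;h:\F^n\to\pmone,\ \delta(g,h)\le\omega\}.
\]
Although testing for Fourier dimension $d$ takes exponentially many queries, testing isomorphism to any one function of that dimension takes only quadratically many.

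\begin{theorem}\label{thm:upper}
Let $g:\F^n\to\pmone$ and $d=\max\{1,d_{\omega/3}(g)\}$. For every $\epsilon\ge0$ there is a non-adaptive $(\epsilon,\omega)$-tester for $g$ making $O(d^2\omega^{-2}\log(2/\omega))$ queries.
\end{theorem}

Our main result is a converse that holds function by function. The \emph{degree} of $g$ is the degree of the polynomial $P$ over $\F$ with $g=(-1)^P$. We say that $g$ has \emph{probabilistic degree} at most $D$ if some random function of degree at most $D$ agrees with $g$ at each point with probability at least $2/3$.

\begin{theorem}\label{thm:lower}
Let $g:\F^n\to\pmone$ be arbitrary, with $n\ge2$, and let $d=d_\omega(g)$. Suppose that $g$ has an adaptive $(0,\omega)$-tester making $q$ queries. Then the following hold, with absolute implied constants and with $D,\kappa\ge1$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item $q=\Omega(d)$. This holds even for quantum testers.
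\item $q=\Omega(d^2/\log 2m)$, where $m$ is the spectral norm of $g$.
\item If $g$ has degree at most $D$, then $q=\Omega(d^2/D^8)$. If $g$ has probabilistic degree at most $D$, then $q=\Omega(d^2/(D\log(d+2))^8)$.
\item Suppose that for every $i$, two players holding $(y_1,\dots,y_i)$ and $(y_{i+1},\dots,y_n)$ can compute $g(y)$ with public coins, error $1/3$ and $\kappa$ bits of communication. Then $q=\Omega(d^2/(\kappa\log^3n))$.
\end{enumerate}
\end{theorem}

The notation $\widetilde O$ in~\cite{DGKPR} hides powers of $\log m$. In that convention, Theorem~\ref{thm:upper} and part~(b) say that the complexity is $\widetilde\Theta(d^2)$ for every $g$, up to the change of accuracy from $\omega$ to $\omega/3$.

Parts (c) and (d) apply even when $m$ is exponential. A constant-depth circuit of size $S$ with AND, OR, NOT and parity gates has probabilistic degree $\mathrm{polylog}\,S$~\cite{Raz,Smo87}. Symmetric functions have $\kappa=O(\log n)$, and so do halfspaces~\cite{Nis}. For all these functions the bound $d^2$ is tight up to polylogarithmic factors. It is also tight for functions with no structure.

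\begin{theorem}\label{thm:random}
Fix $0<\omega<1/2$. For all but an $o(1)$ fraction of the functions $g:\F^n\to\pmone$, every $(0,\omega)$-tester for $g$ makes $\Omega(n^2/\log n)$ queries.
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower}(a) together show that adaptivity, quantum queries and tolerance change the complexity at most quadratically, whatever the target function.

\begin{corollary}
If $g$ has a $(0,\omega)$-tester making $q\ge1$ adaptive quantum queries, then for every $\epsilon$ it has a classical non-adaptive $(\epsilon,3\omega)$-tester making $O(q^2\omega^{-2}\log(2/\omega))$ queries.
\end{corollary}

\begin{remark}[Two examples]
Let $g$ have degree $D$ and let $\omega<2^{-D}$. If $\delta(g,h)\le\omega$ and $y$ is a period of $h$, then $g(x)g(x+y)$ has degree at most $D-1$ and equals $-1$ on less than a $2^{1-D}$ fraction of the points. It is therefore identically $1$, and so $d_\omega(g)=\dim g$. Hence, for fixed $D$ and $\omega$, \emph{every} polynomial of degree $D$ has complexity exactly $\Theta((\dim g)^2)$. The inner product bound of~\cite{GWX} is a special case.

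Majority has Fourier weight at least $2/\pi$ spread evenly over the $n$ unit vectors, so a subspace of dimension at most $n/2$ misses weight at least $1/\pi$. Hence $d_{1/13}\ge n/2$, and Majority has complexity $n^2$ up to polylogarithmic factors.
\end{remark}

\begin{remark}[Bounds in terms of $m$]\label{rem:m}
By Fact~\ref{fact:chang}, $d_\omega(g)=O(m\log(2m)/\omega)$. So the tester of Theorem~\ref{thm:upper} never makes more than $\widetilde O(m^2/\omega^4)$ queries, compared with $\widetilde O(m^4/\omega^4)$ in~\cite{DGKPR}.
\end{remark}

\section{Proof ideas}

\subsection{Proof idea of Theorem~\ref{thm:upper}}

Suppose that $g=h\circ\pi$ with $\pi:\F^n\to\F^d$ linear. There are at most $2^{dn}$ candidates for $\pi$, and $O(dn)$ random samples suffice to evaluate them all. To remove the dependence on $n$, we first restrict $f$ to a random subspace of dimension $O(d)$. We show that this preserves the best correlation with a function $h\circ\pi$. The tester never estimates an individual Fourier coefficient, so it does not matter that these may be exponentially small.

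The restriction hashes the Fourier spectrum into cosets, as in~\cite{GOSSW,WY,DGKPR}. Restrictions of this size were used to test Fourier dimension by Alekseychuk and Konyushok~\cite{AK} and by Chen~\cite{Chen}, who showed that hashing nearly preserves the largest mass of a $d$-dimensional subspace. We need more: each such subspace after hashing must lift to one that carries nearly the same signed coefficients.

\subsection{Proof idea of Theorems~\ref{thm:lower} and~\ref{thm:random}}

We use the same hard instances for every $g$. If $A$ is invertible, then $g\circ A$ must be accepted. If $\rank A<d_\omega(g)$, then $g\circ A$ must be rejected. So a tester for any $g$ approximates the rank of a hidden matrix.

The acceptance probability on a sum of $j$ random outer products is a polynomial in $2^{-j}$. Koiran, Nesme and Portier~\cite{KNP} and Childs, Hung and Li~\cite{CHL} used such polynomials for linear lower bounds, and part~(a) is an argument of their type. For a quadratic bound we use the size of the coefficients instead of the degree. When $j\ge s$, all terms of degree at least $s$ are damped by $2^{-s^2}$, so coefficients as large as $2^{s^2-s}$ are harmless. This gives Lemma~\ref{lem:extrap}, a Fourier-analytic counterpart of the approximate rank lower bound of Sherstov and Storozhenko~\cite{SS}. Part~(b) follows.

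When the spectral norm is large, we need other ways to control the coefficients. For polynomials, we hide a small matrix inside $A$ as a product of several larger ones. Polynomial queries have so little correlation with linear functions of this product that the acceptance probability, as a function of the product, has small spectral norm. For part~(d), we repeatedly merge the row spaces of adjacent blocks of $A$, each merge being a two-party subspace problem of the kind studied in~\cite{SS}. For random $g$, the \emph{second moment} over $g$ has small spectral norm, and hypercontractivity lets us take a union bound over all testers.

\section{Background}

Logarithms are to base $2$, and expectations are uniform unless stated otherwise. For $u:\F^n\to\mathbb R$ we write $\chi_\alpha(x)=(-1)^{\langle\alpha,x\rangle}$ and $\widehat u(\alpha)=\E[u\chi_\alpha]$. The \emph{spectral norm} $\|\widehat u\|_1=\sum_\alpha|\widehat u(\alpha)|$ is submultiplicative, and it equals $1$ for the indicator of a subspace. We use the same notation for functions of matrices, with $\langle M,A\rangle=\operatorname{tr}(M^{T}A)$.

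A uniform $a\times b$ matrix over $\F$ with $a\le b$ has rank less than $a$ with probability at most $2^{a-b}$. A uniform square matrix is invertible with probability greater than $\prod_{i\ge1}(1-2^{-i})>0.288$.

\begin{fact}[Hypercontractivity, {\cite[Theorem 9.21]{OD}}]\label{fact:hyper}
If $Z$ is a real polynomial of degree at most $q$ in independent uniform signs and $p\ge2$, then $\|Z\|_p\le p^{q/2}\|Z\|_2$.
\end{fact}

\begin{fact}[Wilson~\cite{Wil}]\label{fact:wilson}
Let $t\le\min\{k,w-k\}$. Over $\F$, the inclusion matrix of the $t$-subsets and the $k$-subsets of a $w$-set has rank $\sum_i\big(\binom wi-\binom w{i-1}\big)$, where the sum is over those $0\le i\le t$ for which $\binom{k-i}{t-i}$ is odd.
\end{fact}

The next fact is needed only for Remark~\ref{rem:m}. It is a form of Bourgain's variant of Chang's lemma; see~\cite{San}.

\begin{fact}\label{fact:chang}
If $g:\F^n\to\pmone$ has spectral norm $m$, then $d_\omega(g)\le4m\lceil\log2m\rceil/\omega$.
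\end{fact}

\begin{proof}
Let $\alpha_1,\dots,\alpha_k$ be a maximal independent subset of $\{\alpha:|\widehat g(\alpha)|\ge\omega/m\}$. The Fourier weight outside their span is at most $\omega$. The sign of the projection of $g$ onto the span therefore shows that $d_\omega(g)\le k$.

Let $\sigma_i$ be the sign of $\widehat g(\alpha_i)$, and put $\phi(z)=\E[g\prod_i(1+z\sigma_i\chi_{\alpha_i})]$. Then $|\phi|\le1$ on $[-1,1]$, and the absolute values of its coefficients sum to at most $m$. Its truncation to degree $t=\lceil\log2m\rceil$ is thus bounded by $2$ on $[-\frac12,\frac12]$. Bernstein's inequality gives $k\omega/m\le\phi'(0)\le4t$.
\end{proof}

\section{A tester that is quadratic in the Fourier dimension}

For $h:\F^d\to\pmone$ and $u:\F^k\to\pmone$ with $k\ge d$, let
\begin{equation}\label{eq:cor}
\cor_h(u)=\max_{\pi}\E_x[u(x)h(\pi x)]=\max_\iota\sum_{\gamma\in\F^d}\widehat h(\gamma)\,\widehat u(\iota\gamma).
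\end{equation}
Here $\pi$ ranges over the linear surjections $\F^k\to\F^d$, and $\iota=\pi^T$ over the linear injections $\F^d\to\F^k$.

\begin{lemma}[Restriction]\label{lem:restrict}
For $d\ge1$ and $0<\eta<1$ there is an integer $t\ge d$, with $t=O(d\log(2/\eta))$, such that the following holds. Let $n\ge t+7$, $f:\F^n\to\pmone$ and $h:\F^d\to\pmone$. For a uniform $R\in\F^{n\times t}$, with probability at least $0.9$,
\[
|\cor_h(f\circ R)-\cor_h(f)|\le\eta .
\]
\end{lemma}

We first derive the theorem from this lemma.

\subsection{Proof of Theorem~\ref{thm:upper}}

Choose $h:\F^d\to\pmone$ and a surjection $\pi_0$ with $\delta(g,h\circ\pi_0)\le\omega/3$. Let $\eta=\omega/7$, and take $t$ from Lemma~\ref{lem:restrict}. The tester has three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*,itemsep=2pt]
\item Draw $R\in\F^{n\times t}$ uniformly. If $n<t+7$, instead reset $t=n$ and take $R=I$.
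\item Query $f(Rx)$ at $O(dt/\eta^2)$ independent uniform points $x\in\F^t$.
\item Let $c$ be the largest empirical mean of $f(Rx)h(\pi x)$ over all surjections $\pi:\F^t\to\F^d$. Accept if and only if $(1-c)/2\le\epsilon+\omega/2$.
\end{enumerate}
There are at most $2^{dt}$ maps $\pi$. By Hoeffding's inequality and a union bound, $|c-\cor_h(f\circ R)|\le\eta$ with probability at least $0.9$. So $|c-\cor_h(f)|\le2\eta$ with probability at least $0.8$.

The group $\mathrm{GL}_n(\F)$ acts transitively on surjections onto $\F^d$, so $\dL(f,h\circ\pi_0)=(1-\cor_h(f))/2$. Hence $(1-c)/2$ is within $\eta+\omega/3<\omega/2$ of $\dL(f,g)$, and the tester is correct. It makes $O(d^2\omega^{-2}\log(2/\omega))$ non-adaptive queries. \qed

\subsection{Proof of Lemma~\ref{lem:restrict}}

Put $\theta=\eta^22^{-d}/100$ and $\zeta=\eta^2/4$. Let $t$ be the least integer with $2^t\ge400\,\theta^{-6}$ and $2^t\ge100(2/\zeta)^{d+1}$. Write $\rho=R^T$, so that for any $u:\F^n\to\mathbb R$,
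\[
\widehat{u\circ R}(\beta)=\sum_{\alpha:\,\rho\alpha=\beta}\widehat u(\alpha).
\]
Let $\mathcal H=\{\alpha:|\widehat f(\alpha)|\ge\theta\}$ and $u=\sum_{\alpha\notin\mathcal H}\widehat f(\alpha)\chi_\alpha$. Then $|\mathcal H|\le\theta^{-2}$ and $\|u\|_\infty\le1+1/\theta\le2/\theta$. Let $\nu$ be the distribution $\nu(\alpha)=\widehat f(\alpha)^2$. A tuple of vectors \emph{collapses} if $\rho$ is not injective on its span. Fix a surjection $\pi^*$ attaining $\cor_h(f)$.

\begin{claim}
With probability at least $0.9$, all of the following hold.
\begin{enumerate}[label=\textup{(E\arabic*)},itemsep=1pt]
\item The maps $\rho$ and $\pi^*R$ are surjective, and $\rho$ is injective on $\mathcal H$.
\item $\E_x[f(Rx)h(\pi^*Rx)]\ge\cor_h(f)-\eta$.
\item Every Fourier coefficient of $u\circ R$ has absolute value at most $4\sqrt\theta$.
\item A tuple of $d+1$ independent samples from $\nu$ collapses with probability less than $\zeta^{d+1}$.
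\end{enumerate}
\end{claim}

\begin{proof}
(E1) fails with probability at most $2^{t-n}+2^{d-t}+\theta^{-4}2^{-t}<0.02$. The points $Rx$ with $x\ne0$ are uniform and pairwise independent, so by Chebyshev's inequality (E2) fails with probability at most $4\cdot2^{-t}\eta^{-2}\le0.01$.

For (E3), use the identity
\[
\sum_\beta\widehat{u\circ R}(\beta)^4=\E_{x,y,z}\big[u(Rx)u(Ry)u(Rz)u(Rx+Ry+Rz)\big].
\]
For linearly independent $x,y,z$, the product has mean $\sum_\alpha\widehat u(\alpha)^4\le\theta^2$ over $R$. Dependent triples have probability at most $7\cdot2^{-t}$. So the left side has mean at most $\theta^2+112\,\theta^{-4}2^{-t}\le2\theta^2$, and it exceeds $256\,\theta^2$ with probability less than $0.01$.

Finally, a fixed $(d+1)$-tuple collapses with probability at most $2^{d+1-t}$ over $R$. By Markov's inequality, (E4) fails with probability at most $0.01$.
\end{proof}

Fix such an $R$. By (E1) and (E2), $\cor_h(f\circ R)\ge\cor_h(f)-\eta$. For the other direction, let $\iota':\F^d\to\F^t$ attain $\cor_h(f\circ R)$ in~\eqref{eq:cor}. Let $W'$ be its image and $Z=\rho^{-1}(W')$. A \emph{section} is a subspace $W\subseteq Z$ that $\rho$ maps bijectively onto $W'$. Since $\rho$ is surjective, every subspace of $Z$ on which $\rho$ is injective extends to a section.

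\begin{claim}
Some section $W$ satisfies $\nu(Z\setminus W)\le\zeta$.
\end{claim}

\begin{proof}
Suppose not, and draw samples from $\nu$ one at a time. As long as their span $S$ lies in $Z$ and $\rho$ is injective on $S$, the next sample falls in $Z\setminus S$ with probability greater than $\zeta$. Injectivity cannot survive $d+1$ such steps, because $\dim W'=d$. So $d+1$ samples collapse with probability at least $\zeta^{d+1}$, contradicting (E4).
\end{proof}

For $\alpha$ in this section $W$,
\[
\widehat{f\circ R}(\rho\alpha)-\widehat f(\alpha)=\sum_{\substack{\alpha'\in\mathcal H\setminus W\\ \rho\alpha'=\rho\alpha}}\widehat f(\alpha')\;+\;\widehat{u\circ R}(\rho\alpha)-\widehat u(\alpha).
\]
By (E1) the sum has at most one term. Its index lies in $Z\setminus W$, and different $\alpha$ give different indices. So the left side, as a vector indexed by $W$, has Euclidean norm at most $\sqrt\zeta+2^{d/2}(4\sqrt\theta+\theta)\le\eta$.

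Now take $\iota=(\rho|_W)^{-1}\iota'$ in~\eqref{eq:cor}. Since $\sum_\gamma\widehat h(\gamma)^2=1$, the Cauchy--Schwarz inequality gives $\cor_h(f)\ge\cor_h(f\circ R)-\eta$. \qed

\section{Lower bounds for individual functions}

For matrices of a given shape $a\times b$, let $\mu_j$ be the distribution of $UV$, where $U\in\F^{a\times j}$ and $V\in\F^{j\times b}$ are independent and uniform. For $\Phi:\F^{a\times b}\to\mathbb R$ and an integer $s\ge1$, define
\[
\tau_s(\Phi)=\max_{s\le j\le3s}\Big|\sum_{\rank M\ge s}\widehat\Phi(M)\,2^{-j\rank M}\Big|,
\qquad\text{so that}\qquad \tau_s(\Phi)\le2^{-s^2}\|\widehat\Phi\|_1 .
\]

\begin{lemma}[Extrapolation]\label{lem:extrap}
Let $\Phi:\F^{a\times b}\to[0,1]$ satisfy $\tau_s(\Phi)\le2^{-s}$, as it does whenever $\|\widehat\Phi\|_1\le2^{s^2-s}$. Then
\[
\Big|\E_{\mu_{3s}}\Phi-\E\Phi\Big|\le10\cdot2^{-s}.
\]
\end{lemma}

\begin{proof}
For uniform vectors $u$ and $v$ we have $\E\chi_M(uv^T)=\Pr[Mv=0]=2^{-\rank M}$. So the polynomial $p(z)=\sum_M\widehat\Phi(M)z^{\rank M}$ satisfies $p(2^{-j})=\E_{\mu_j}\Phi$ and $p(0)=\E\Phi$.

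Write the truncation of $p$ to degrees below $s$ as $p(0)+z\,r(z)$. It differs from $p$ by at most $2^{-s}$ at each point $2^{-j}$ with $s\le j\le3s$. In particular $|r(2^{-j})|\le2^{j+1}\le4^s$ at the $s$ nodes $j=s,\dots,2s-1$.

Interpolate $r$ from these nodes to the point $2^{-3s}$. The Lagrange coefficient of node $j$ has absolute value at most
\[
\prod_{l\ne j}\frac{2^{-l}}{|2^{-j}-2^{-l}|}\le\prod_{i\ge1}\frac1{1-2^{-i}}\cdot\prod_{i=1}^{2s-1-j}\frac1{2^i-1}.
\]
These bounds sum to at most $3.5\,(1+1+\frac13+\frac1{21}+\cdots)<9$. Hence $|r(2^{-3s})|\le9\cdot4^s$, and $|p(2^{-3s})-p(0)|\le9\cdot2^{-s}+2^{-s}$.
\end{proof}

For the rest of the section, fix a $(0,\omega)$-tester for $g$ with $q$ queries, and let $d=d_\omega(g)$. We may assume that $d\ge1$, and then $q\ge1$ as well. After multiplying $q$ by a constant, we may assume that the error is at most $0.1$. For $A\in\F^{n\times n}$, invertible or not, let
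\[
\Phi(A)=\Pr[\text{the tester accepts }g\circ A].
\]
A classical tester is a mixture of decision trees. So $\Phi$ is an average of sums of at most $2^q$ \emph{leaf indicators}, each a product of at most $q$ factors $\frac12(1\pm g(Ax))$ with $x$ fixed.

\begin{claim}\label{clm:rank}
If a random matrix $B$ always has rank at most $r$, and $\E_B\Phi(B)\ge\E\Phi-0.1$, then $d\le r$.
\end{claim}

\begin{proof}
Invertible matrices alone give $\E\Phi\ge0.9\cdot0.288>0.25$, so $\E_B\Phi(B)>0.15$. If $r<d$, then every function isomorphic to $g\circ B$ has Fourier dimension less than $d$. In that case $\dL(g\circ B,g)>\omega$ and $\Phi(B)\le0.1$ always, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(a) and (b)}

For fixed $x$ we have $g(Ax)=\sum_\alpha\widehat g(\alpha)\chi_{\alpha x^T}(A)$. As a function of $A$, this has spectral norm at most $m$, and its Fourier support consists of matrices of rank at most one.

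For (a), the acceptance probability of a quantum or classical tester is a polynomial of degree at most $2q$ in the values of the input~\cite{BBCMW}. So $\widehat\Phi(M)=0$ when $\rank M>2q$, and $\tau_s(\Phi)=0$ for $s=2q+7$. For (b), the leaf expansion gives $\|\widehat\Phi\|_1\le(2m)^q\le2^{s^2-s}$ for $s=\lceil\sqrt{q\log2m}\,\rceil+7$.

In both cases $10\cdot2^{-s}<0.1$, so Lemma~\ref{lem:extrap} and Claim~\ref{clm:rank} give $d\le3s$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(c)}\label{sec:poly}

Let $E$ be the least power of two greater than $D$, so that $2\le E\le2D$. For an integer $s\ge1$ put $\ell=44E^3s$. Let $X=(X_1,\dots,X_E)$ consist of a $4s\times\ell$ matrix $X_1$, then $E-2$ matrices of shape $\ell\times\ell$, and finally an $\ell\times5s$ matrix $X_E$. Put
\[
\Psi(X)=X_1X_2\cdots X_E\in\F^{4s\times5s}.
\]
We prove the following bound in Section~\ref{sec:corr}.

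\begin{lemma}[Correlation]\label{lem:corr}
For every $M\in\F^{4s\times5s}$ and every polynomial $P$ of degree less than $E$ in the entries of $X$,
\[
\Big|\E_X(-1)^{\langle M,\Psi(X)\rangle+P(X)}\Big|\le2^{-11s\rank M}.
\]
\end{lemma}

Call a function \emph{simple} if it equals $\sum_ic_i(-1)^{P_i}$ with $\deg P_i\le D$ and $\sum_i|c_i|\le2^q$. Simple functions are closed under averages and under affine substitutions. If $g$ has degree at most $D$, the leaf expansion shows that $\Phi$ is simple. Put $K=44E^4$ and $a_j=\E_{\mu_j}\Phi$.

\begin{claim}\label{clm:step}
Let $\Phi:\F^{n\times n}\to[0,1]$ be simple. If $s\ge\sqrt q+1$ and $j\ge Ks$, then $|a_{j+s}-a_j|\le25\cdot2^{-s}$.
\end{claim}

\begin{proof}
Consider the block matrix
\[
\begin{pmatrix}X_1&&&\\ I&X_2&&\\ &\ddots&\ddots&\\ &&I&X_E\end{pmatrix}.
\]
Its kernel consists of the vectors $(v_1,\dots,v_E)$ with $v_{i-1}=X_iv_i$ for $i\ge2$ and $\Psi(X)v_E=0$. So its rank is $(E-1)\ell+\rank\Psi(X)$. Since $j-3s\ge(E-1)\ell$, we can append an identity block to obtain a matrix $\Gamma(X)$, affine in $X$, of rank $j-3s+\rank\Psi(X)$.

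Let $U$ and $V$ be uniform matrices for which $U\Gamma(X)V$ has shape $n\times n$. For fixed $X$, this product has distribution $\mu_{\rank\Gamma(X)}$. Define $\Theta(Y)=a_{j-3s+\rank Y}$ on $\F^{4s\times5s}$. Then
\[
\Theta(\Psi(X))=\E_{U,V}\Phi(U\Gamma(X)V)
\]
is a simple function of $X$.

Let $\varphi$ be the density of $\Psi(X)$ with respect to the uniform distribution. Lemma~\ref{lem:corr} gives
\[
|\widehat\varphi(M)|\le2^{-11s\rank M},\qquad
|\widehat{\Theta\varphi}(M)|=\Big|\E_X\Theta(\Psi(X))\chi_M(\Psi(X))\Big|\le2^{q-11s\rank M}.
\]
There are at most $2^{9sk}$ matrices $M$ of rank $k$, so $\sum_{M\ne0}2^{-11s\rank M}\le2^{-s}$. Hence $|\varphi-1|\le2^{-s}$ everywhere. Also $\Theta\varphi/2$ takes values in $[0,1]$ and has spectral norm at most $2^q\le2^{s^2-s}$. Applying Lemma~\ref{lem:extrap} to it, and then replacing $\varphi$ by $1$, we get
\[
\Big|\E_{\mu_{3s}}\Theta-\E\Theta\Big|\le22\cdot2^{-s}.
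\]
A uniform $Y$ has rank $4s$ except with probability $2^{-s}$. A matrix $Y\sim\mu_{3s}$ has rank $3s$ except with probability $2^{-s}+2^{-2s}$. The corresponding values of $\Theta$ are $a_{j+s}$ and $a_j$, and the claim follows.
\end{proof}

Let $s_0=\lceil\sqrt q+\log K\rceil+10$. Starting from $j=Ks_0$, apply the claim repeatedly with $s=\lfloor j/K\rfloor$, each time replacing $j$ by $j+s$. Each value of $s$ occurs at most $K$ times, and $a_j\to\E\Phi$ as $j\to\infty$. Therefore
\begin{equation}\label{eq:chain}
|a_{Ks_0}-\E\Phi|\le25K\sum_{s\ge s_0}2^{-s}<0.05 .
\end{equation}
By Claim~\ref{clm:rank}, $d\le Ks_0=O(D^4(\sqrt q+\log2D))$. If $\sqrt q\ge\log2D$, this gives $q=\Omega(d^2/D^8)$. Otherwise $d=O(D^8)$, and the same bound follows from part~(a).

Now let $g$ have probabilistic degree at most $D$. We may assume that $q\le d^2$. The majority of $O(\log2q)$ independent approximations is a random function $g'$ of degree $D'=O(D\log(d+2))$ that errs at each point with probability at most $1/(100q)$. Let $\Phi'(A)$ be the probability that the tester accepts $g'\circ A$, averaged over $g'$.

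For fixed $A$ and fixed coins, the runs on $g\circ A$ and $g'\circ A$ agree unless $g'$ errs at one of the $q$ points used in the first run. So $|\Phi-\Phi'|\le0.01$ everywhere. The function $\Phi'$ is simple for degree $D'$, and it satisfies~\eqref{eq:chain} with $K$ defined from $D'$. Hence $\Phi$ satisfies it with $0.07$ in place of $0.05$, and we conclude as before. \qed

\subsection{Proof of Lemma~\ref{lem:corr}}\label{sec:corr}

We bound the bias by a dimension count, in the tradition of Smolensky~\cite{Smo93}. As far as we know, the idea that such counts tensorize to give exponentially small correlation is due to Chattopadhyay et al.~\cite{CHLLTV}, who used it for XORs of majorities. We combine it with a degeneration of the kind that Strassen~\cite{Str} used for matrix multiplication. The argument below relies only on Fact~\ref{fact:wilson}.

Let $\Lambda=\F[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2)$. A homogeneous element $T\in\Lambda$ of degree $E$ satisfies $T^2=0$. Define
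\[
\beta(T)=1-2^{1-N}\dim(T\Lambda)\in[0,1].
\]
Adding unused variables does not change $\beta$. Nor does an invertible linear change of variables, since in characteristic two it preserves the ideal of squares.

\begin{claim}\label{clm:beta}
Let $T$ and $T'$ be multilinear and homogeneous of degree $E$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item If $\deg P<E$, then $|\E(-1)^{T+P}|\le\beta(T)$.
\item Give the variables real weights, and let $T_0$ be the sum of the monomials of $T$ of least total weight. Then $\beta(T)\le\beta(T_0)$. In particular, setting variables to zero cannot decrease $\beta$.
\item If $T$ and $T'$ use disjoint sets of variables, then $\beta(T+T')=\beta(T)\beta(T')$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Choose monomials $u_i$ such that the elements $Tu_i$ form a basis of $T\Lambda$. As a function on $\F^N$, the product $(T+P)u_i$ has a multilinear representation whose part of highest degree is $Tu_i$, computed in $\Lambda$. These functions are therefore linearly independent. They vanish wherever $T+P=0$, so $T+P$ takes the value $1$ at least $\dim(T\Lambda)$ times. Replacing $P$ by $P+1$ gives the same bound for the value $0$.

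(ii) Choose monomials $u_i$ such that the $T_0u_i$ form a basis of $T_0\Lambda$. The part of $Tu_i$ of least weight is $T_0u_i$, so the $Tu_i$ are independent. For the last assertion, give weight $1$ to the variables being set to zero and weight $0$ to the others, and note that $\beta(0)=1$.

(iii) Multiplication by $T$ has Jordan blocks of sizes one and two, and $\beta(T)$ is the fraction of the dimension lying in blocks of size one. On the tensor product of a block of $T$ with a block of $T'$, the operator $T+T'$ is zero if both have size one. Otherwise its rank is exactly half the dimension.
\end{proof}

\begin{claim}\label{clm:block}
Let $w=4E^2$. Let $H=Y_1\cdots Y_E$, where the $Y_i$ are matrices of distinct variables, of shapes $1\times w$, $w\times w,\dots,w\times w$, $w\times1$. Then $\beta(H)\le1/2$.
\end{claim}

\begin{proof}
Substitute $Y_1[c]=z_c$, $Y_i[c,c']=\mathbf 1_{c<c'}\,z_{c'}$ for $1<i<E$, and $Y_E[c]=\sum_{c'>c}z_{c'}$. This turns $H$ into the elementary symmetric polynomial $e$ of degree $E$ in $z_1,\dots,z_w$. The substitution amounts to an invertible linear change followed by setting variables to zero, so $\beta(H)\le\beta(e)$.

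Multiplication by $e$ from degree $t$ to degree $t+E$ is an inclusion matrix. Let $r_t$ be its rank, with $r_t=0$ outside $0\le t\le w-E$. Then
\[
2^w\beta(e)=\sum_{t=0}^w\Big(\binom wt-r_t-r_{t-E}\Big).
\]
Let $t\le(w-E)/2$. Since $E$ is a power of two, $\binom{E+v}{v}$ is odd exactly when $\lfloor v/E\rfloor$ is even. By Fact~\ref{fact:wilson}, $r_t$ is the sum of $\binom wi-\binom w{i-1}$ over those $i\le t$ with $\lfloor(t-i)/E\rfloor$ even, and $r_{t-E}$ is the sum over those with $\lfloor(t-i)/E\rfloor$ odd. So the summand at $t$ is zero.

Taking complements gives $r_t=r_{w-E-t}$, so the summand at $w-t$ is zero too. Fewer than $E$ summands remain, each at most $2^w/\sqrt w$. Hence $\beta(e)\le E/\sqrt w=1/2$.
\end{proof}

We now prove the lemma. Let $k=\rank M\ge1$. After invertible linear changes of $X_1$ and $X_E$, the form $\langle M,\Psi\rangle$ becomes $T=\sum_{a=0}^{k-1}\Psi_{aa}$. Since $\ell=11Es\cdot w$, we can label the inner indices by pairs $(i,c)$ with $0\le i<11Es$ and $1\le c\le w$. The monomials of $T$ correspond to the closed walks
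\[
i_0=a,\ (i_1,c_1),\ \dots,\ (i_{E-1},c_{E-1}),\ a .
\]
For $p<E$, give weight $(i_p-i_{p-1})^2$ to each entry of $X_p$ leading from $i_{p-1}$ to $i_p$. Give weight $-(i_{E-1}-a)^2/(E-1)$ to each entry of $X_E$ leading from $i_{E-1}$ to $a$. By Cauchy--Schwarz every monomial has non-negative weight, and the weight is zero exactly when $i_0,\dots,i_{E-1}$ is an arithmetic progression.

So $T_0$ is a sum of copies of $H$, one for each progression. The copies use disjoint variables, because any one variable of a copy determines its progression. There are at least $11sk$ progressions, namely $i_p=a+pb$ with $0\le a<k$ and $0\le b<11s$. By Claims~\ref{clm:beta} and~\ref{clm:block}, the correlation is at most $\beta(T)\le\beta(T_0)\le2^{-11sk}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(d)}

We may assume that $q\le n^2$. By repetition, each cut has a protocol for $g$ with error at most $1/(1000n^3)$ and cost $\kappa'=O(\kappa\log n)$, in which both players learn the output. Let $s=\lceil\sqrt{q\kappa'}+\log n\rceil+10$.

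We change the distribution of $A$ in stages. At each stage the rows are partitioned into intervals, and the block of rows in an interval $I$ is a product $U_IV_I$. The matrices $V_I$ are uniform, independent of one another, and independent of the family $(U_I)_I$. Initially the intervals are single rows and $U_I=1$, so $A$ is uniform.

Consider adjacent intervals $I$ and $J$ for which $V_I$ and $V_J$ both have $b$ rows. Write $V_J=V_I+Y$, where $Y$ is uniform and independent of $V_I$. To \emph{merge} $I$ and $J$, draw $Y=UV$ from $\mu_{3s}$ instead. The rows in $I\cup J$ then form the matrix
\[
\begin{pmatrix}U_I&0\\ U_J&U_JU\end{pmatrix}\begin{pmatrix}V_I\\ V\end{pmatrix},
\]
which has the required form with $b+3s$ in place of $b$.

\begin{claim}
A merge changes the expectation of $\Phi(A)$ by at most $0.02/n$.
\end{claim}

\begin{proof}
Fix all the matrices of the current stage except $V_I$ and $V_J$. Give $V_I$ to one player and $V_J$ to the other. Each then knows all the rows of $A$ on one side of the cut between $I$ and $J$. So they can simulate the tester on $g\circ A$ with $q\kappa'$ bits and error at most $0.001/n$.

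Let $\Theta(Y)$ be the probability that they accept $(V_I,V_I+Y)$ for uniform $V_I$. For fixed coins they accept on a disjoint union of at most $2^{q\kappa'}$ rectangles. A rectangle $\mathcal X\times\mathcal Y$ contributes the convolution $\mathbf 1_{\mathcal X}*\mathbf 1_{\mathcal Y}$ to $\Theta$, and this has spectral norm at most $1$ by Cauchy--Schwarz. So $\|\widehat\Theta\|_1\le2^{q\kappa'}\le2^{s^2-s}$. By Lemma~\ref{lem:extrap}, the change is at most $10\cdot2^{-s}+0.002/n\le0.02/n$.
\end{proof}

In each round, pair up adjacent intervals and merge the pairs one after another. If an interval $I$ is left over, add $3s$ uniform rows to $V_I$ and as many zero columns to $U_I$. After $\lceil\log n\rceil$ rounds and $n-1$ merges, one interval remains. Claim~\ref{clm:rank} now gives
\[
d\le1+3s\lceil\log n\rceil=O\big(\sqrt{q\kappa\log^3n}+\log^2n\big).
\]
If the first term dominates, we are done. Otherwise $d=O(\log^2n)$, and the bound follows from part~(a). \qed

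\subsection{Proof of Theorem~\ref{thm:random}}

Let $g$ be uniformly random. At most $2^{n^2+2^{n/2}}$ Boolean functions have Fourier dimension at most $n/2$, and each is $\omega$-close to $g$ with probability $\exp(-\Omega(2^n))$. So $d_\omega(g)>n/2$ with probability $1-o(1)$.

Let $s=\lfloor n/6\rfloor$ and $q=\lfloor cn^2/\log n\rfloor$ for a small constant $c>0$. For $S\subseteq\F^n$ put $F_S(A)=\prod_{x\in S}g(Ax)$. The tester is chosen after $g$, so we need a bound for all small sets $S$ at once.

\begin{claim}
With probability $1-o(1)$ over $g$, every $S$ with $|S|\le q$ satisfies $\tau_s(F_S)\le2n^{2q}(2q)!\,2^{-s^2}$.
\end{claim}

\begin{proof}
Fix $S$, and let $G(A,A')=\E_g[F_S(A)F_S(A')]$. List the points $Ax$ and $A'x$, for $x\in S$, as $y_1,\dots,y_{2|S|}$. Then $G=1$ if every value occurs an even number of times in this list, and $G=0$ otherwise. So $G$ is a sum of indicators of at most $(2q)!$ equality patterns.

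Fix a pattern, and let $\sigma(i)$ be the first index in the class of $i$. The indicator of the pattern is
\[
\prod_{i:\,\sigma(i)\ne i}\mathbf 1[y_i=y_{\sigma(i)}]\;\prod_{i:\,\sigma(i)=i}\Big(1-\sum_{l<i,\ \sigma(l)=l}\mathbf 1[y_i=y_l]\Big).
\]
Indeed, if the representatives are not all distinct, the first repeated one contributes a zero factor. Each equality defines a subspace of the pairs $(A,A')$, so this indicator has spectral norm at most $(2q)!$. Hence $\|\widehat G\|_1\le(2q)!^2$.

Fix $s\le j\le3s$, and let $Z=\sum_{\rank M\ge s}\widehat{F_S}(M)2^{-j\rank M}$. Then
\[
\E_gZ^2=\sum_{\rank M,\,\rank M'\ge s}\widehat G(M,M')\,2^{-j(\rank M+\rank M')}\le(2q)!^2\,2^{-2s^2}.
\]
Moreover $Z$ is a polynomial of degree at most $q$ in the values of $g$. By Fact~\ref{fact:hyper} with $p=n^4$ and Markov's inequality, $|Z|>2n^{2q}\|Z\|_2$ has probability at most $2^{-n^4}$. There are only $2^{O(n^3)}$ pairs $(S,j)$, so a union bound completes the proof.
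\end{proof}

Take a $g$ satisfying both this claim and $d_\omega(g)>n/2$. Suppose that it has a tester with $q$ queries and error at most $0.1$. Expanding the leaf indicators gives $\Phi=\sum_{|S|\le q}c_SF_S$ with $\sum_S|c_S|\le2^q$. Since $\tau_s$ is a seminorm,
\[
\tau_s(\Phi)\le2^{O(q\log n)-s^2}\le2^{-s}
\]
for small $c$ and large $n$. Lemma~\ref{lem:extrap} and Claim~\ref{clm:rank} give $d_\omega(g)\le3s\le n/2$, a contradiction. \qed

\section{Conclusion}

Up to a factor of three in the accuracy, the approximate Fourier dimension $d$ places the complexity of testing linear isomorphism to any function between $d$ and $d^2$. The upper end is correct up to a factor $O(\log 2m)$ for every function, and up to polylogarithmic factors for all the families considered here.

We conjecture that $d^{2-o(1)}$ queries are necessary for every function, but we have not proved this. It would follow from showing that $s^{2-o(1)}$ queries are needed to distinguish $\mu_s$ from the uniform distribution when each query returns an arbitrary one-bit function of a product $Ax$. Our results also concern queries only. The tester searches over $2^{O(d^2\log(2/\omega))}$ linear maps, and we do not know for which $g$ this search can be avoided.

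\end{document}
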